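\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\haus}{\mathscr{H}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title[A short proof of topological regularity and stability]{A short proof of the topological regularity and stability of tangent cones of four-dimensional Ricci limits}
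\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bru\`e, Pigati and Semola. At each point of a four-dimensional noncollapsed Ricci limit space, the cross-sections of the tangent cones are homeomorphic to a single manifold covered by $S^3$, and this manifold is $S^3$ outside a set of Hausdorff dimension zero. We also reprove their manifold recognition and stability theorems for noncollapsed $\RCD(-2,3)$ spaces.

The proof has two main ingredients:
\begin{itemize}
\item[(i)] A congruence for mapping degrees, which takes the place of the slicing theorem for Green functions.
\item[(ii)] A direct construction of Euclidean neighbourhoods, near a point where the volume density is continuous along the non-manifold set. It takes the place of the theory of generalized manifolds.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
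\tableofcontents

\section{Introduction}

A \emph{noncollapsed Ricci limit space} is a pointed Gromov--Hausdorff limit
\begin{equation}
(M_i^n,g_i,p_i)\to(X,\dist,p)
\end{equation}
of complete Riemannian manifolds with $\Ric_{g_i}\ge-(n-1)$ and $\mathrm{vol}(B_1(p_i))\ge v>0$. Cheeger and Colding \cite{CC97} showed that the tangent cones of such a space are metric cones, and that it is a manifold near its regular points. The tangent cone at a point need not be unique. In dimension five, even the topology of its cross-section can depend on the sequence of scales, by an example of Colding and Naber \cite{CN13}.

\subsection{Tangent cones in dimension four}

Bru\`e, Pigati and Semola proved that this does not happen in dimension four, which settled that case of a conjecture in \cite{CN13}. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.1]{BPS}.

\begin{theorem}\label{thm:main}
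Let $X$ be a four-dimensional noncollapsed Ricci limit space. For every $x\in X$, the cross-sections of all tangent cones at $x$ are homeomorphic to one closed $3$-manifold $\Sigma_x$, whose universal cover is $S^3$. The set $\{x:\Sigma_x\not\cong S^3\}$ has Hausdorff dimension zero.
\end{theorem}

As in \cite{BPS}, it is deduced from the three theorems below, which we also prove.

\subsection{Cones with $n-3$ symmetries}

The first one is \cite[Theorem 1.6]{BPS}. It is the only place where the smoothness of the $M_i$ matters.

\begin{theorem}\label{thm:rp2}
If $\R^{n-3}\times C(Z)$ is an $n$-dimensional noncollapsed Ricci limit space, $n\ge3$, then $Z\cong S^2$.
\end{theorem}

\subsection{Three-dimensional $\RCD$ spaces}

The cross-sections in Theorem \ref{thm:main} are noncollapsed $\RCD(2,3)$ spaces. Their topology is governed by the next two results, which correspond to \cite[Theorems 1.8, 1.10 and 1.11]{BPS}.

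\begin{theorem}[Manifold recognition]\label{thm:rec}
An $\RCD(-2,3)$ space $(X,\dist,\haus^3)$ is a topological $3$-manifold if and only if every point has a tangent cone $C(Z)$ with $Z\cong S^2$.
\end{theorem}

\begin{theorem}[Uniform balls and stability]\label{thm:stab}
Consider $\RCD(-2,3)$ spaces $(X,\dist,\haus^3)$ that are topological $3$-manifolds.
\begin{itemize}
\item[(i)] For each $v>0$ there is $L>1$ with the following property. If $\haus^3(B_1(x))\ge v$ and $r<1/L$, there is a topological closed $3$-ball $Q$ with $B_r(x)\subset Q\subset B_{Lr}(x)$.
\item[(ii)] If compact spaces $X_i$ in this class converge to a compact space $X$ in this class, then $X_i\cong X$ for large $i$.
\end{itemize}
\end{theorem}

\subsection{Strategy of proof}

The proof in \cite{BPS} extends the Cheeger--Naber slicing theorem to Green functions and studies the resulting level sets. It then shows that the space is a generalized manifold, using Bing's tameness criterion along the way, and applies the theorems of Thickstun and Daverman--Repov\v{s}. We need none of these tools, and we use no result of \cite{BPS}.

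Our starting point is that a noncollapsed convergent sequence of manifolds maps to its limit with degree $\pm1$, whereas an equivariant map from a free $\mathbb Z_q$-manifold to $\R^n$ has degree divisible by $q$. Applied to orientation double covers, this proves Theorem \ref{thm:rp2}. Applied to universal covers of balls, it shows that the manifold part of an $\RCD(-2,3)$ space is uniformly locally simply connected. The loop theorem then produces embedded spheres, and Theorem \ref{thm:stab} follows.

For Theorem \ref{thm:rec}, suppose that the set $S$ of non-manifold points is nonempty. We choose a point $p$ at which the volume density, restricted to $S$, is continuous. Near $p$ the space is almost conical at all points of $S$ and at all small scales. There are two cases.

If $S$ contains continua arbitrarily close to $p$, the space looks like $\R\times C(S^1)$ along them at all scales. A harmonic function and a regularized distance then fibre the complement of a subarc by circles, and this gives a chart.

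If $S$ is totally disconnected near $p$, a small loop around $S$ can be slid to smaller and smaller scales until it meets a gap in $S$, through which it contracts. Hence $S$ can be enclosed in small spheres, and the Poincar\'e conjecture gives a chart.

\subsection{Related literature}

Several ideas come from \cite{BPS}: the reduction of Theorem \ref{thm:main} to the other three theorems, the use of Baire category to make the space uniformly conical, the use of covers to prove simple connectedness, the treatment of an isolated singular point by nested spheres, and the derivation of stability from \cite{Pet,Jak}. Deng and Pigati \cite{DP} have since extended these results to orbifolds, taking Theorem \ref{thm:rec} as an input.

For smooth $3$-manifolds, uniform local contractibility is due to Zhu \cite{Zhu}. The volume bound on the order of a deck transformation and the choice of a worst point and scale follow Anderson \cite{And1,And2}. Limits of free actions were shown to be free at sufficiently regular points by Chen--Rong--Xu \cite[Theorem 2.1]{CRX}, and a fixed point argument serves a similar purpose in Kapovitch--Lott \cite[Lemma 3.4]{KL}. Part (i) of Lemma \ref{lem:degree} is a version of the stability of orientability \cite{Hon,BBP} and of the absence of boundary \cite{CC97,KM}. Limits of orientation double covers were studied by Brena--Bru\`e--Pigati \cite{BBP}.

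Lemma \ref{lem:affine} is an easy case of the transformation theorem of Cheeger--Jiang--Naber \cite{CJN}, and its use to obtain charts is also theirs; see \cite{HP} for non-harmonic maps. Compressing surfaces to spheres near a simply connected end is a classical device \cite{Edw}.

\section{Notation and terminology}

An \emph{$\RCD(K,n)$ space} always carries the measure $\haus^n$. A \emph{manifold} is a topological manifold without boundary, and $\cong$ means homeomorphic. We write $r^{-1}X$ for $(X,r^{-1}\dist)$ and $D^n$ for the open unit ball of $\R^n$.

Convergence of spaces is pointed Gromov--Hausdorff convergence, realized in a common metric space. Convergence of maps is locally uniform. We pass to subsequences without comment. To rescale a sequence \emph{slowly} means to choose the factors by a diagonal argument, so that the new sequence converges to a blow-up or blow-down of the old limit, and so that curvature bounds which tended to zero still do.

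\section{Preliminaries}\label{sec:prel}

This section lists the results that we take from the literature.

\subsection{Volumes and cones}\label{ss:cones}

A sequence of $\RCD(K,n)$ spaces with $\haus^n(B_1(p_i))\ge v>0$ is called \emph{noncollapsed}. It subconverges to an $\RCD(K,n)$ space, and volumes of balls converge \cite{DPG18}. By Bishop--Gromov, the ratio of $\haus^n(B_r(x))$ to the volume of the model ball is nonincreasing in $r$. Its limit as $r\to0$ is the \emph{density} $\theta(x)\in(0,1]$, which is lower semicontinuous in $x$. The \emph{regular} points, where $\theta=1$, are dense and have tangent cone $\R^n$ \cite{DPG18}.

An $\RCD(0,n)$ space in which $r^{-n}\haus^n(B_r(o))$ is constant is a cone $C(Z)$ with vertex $o$, and $Z$ is $\RCD(n-2,n-1)$ \cite{DPG16,Ket}. This applies to tangent cones, and to blow-downs of $\RCD(0,n)$ spaces with Euclidean volume growth. Lines in an $\RCD(0,n)$ space split off isometrically \cite{Gig}. In particular, a cone with two vertices splits along the line through them. A connected covering space of an $\RCD(K,n)$ space, with the lifted length metric, is $\RCD(K,n)$ \cite{MW}.

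An $\RCD(1,2)$ space is an Alexandrov surface of curvature at least $1$ \cite{LS}. Hence it is homeomorphic to $S^2$, $\RP^2$ or a closed disc, and its homeomorphism type is locally constant under noncollapsed convergence \cite{Kap}.

\subsection{Reifenberg charts}\label{ss:reif}

There is $\delta(n)>0$ with the following property \cite[Appendix 1]{CC97}, \cite{KM}. Suppose that $X$ is $\RCD(-\delta,n)$ and $B_1(x)$ is $\delta$-close to $D^n$. Then there is an embedding $\psi:\overline D^n\to B_1(x)$ such that $\psi(D^n)$ is an open neighbourhood of $x$, and $\psi,\psi^{-1}$ are H\"older continuous with constants depending only on $n$. In particular, regular points are manifold points.

We say that a convergent sequence $N_i\to C$ has a \emph{limit chart} if there are embeddings $\psi_i:\overline D^n\to N_i$ converging to an embedding $\psi:\overline D^n\to C$. Every noncollapsed convergent sequence of $\RCD(K,n)$ spaces has one along a subsequence: use the statement above near a regular point of the limit, and Arzel\`a--Ascoli.

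\subsection{Harmonic functions}\label{ss:harm}

On an $\RCD(-2,3)$ space, for $r\le1$, one has the gradient estimate \cite[Theorem 3.1]{Jia}
\begin{equation}\label{eq:grad}
\|\nabla f\|_{L^\infty(B_r)}\le C\big(r^{-1}\|f\|_{L^\infty(B_{2r})}+r\|\Delta f\|_{L^\infty(B_{2r})}\big).
\end{equation}
There are also cut-off functions $0\le\chi\le1$, equal to $1$ on $B_r$ and to $0$ outside $B_{2r}$, with $r|\nabla\chi|+r^2|\Delta\chi|\le C$ \cite[Lemma 3.1]{MN}.

Along a noncollapsed convergent sequence, locally uniformly bounded functions with $\|\Delta f_i\|_\infty\to0$ subconverge to a harmonic function. Conversely, a harmonic function on a ball of the limit is, on any smaller concentric ball, a limit of harmonic functions. Both facts follow from \cite[Section 4]{AH} and \eqref{eq:grad}.

\subsection{Tools from topology}\label{ss:top}

Every $3$-manifold has a smooth and a PL structure \cite{Moi}. We also use the following.
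\begin{itemize}
\item[(T1)] \emph{Loop theorem} \cite{Hem}. If a component of a closed two-sided PL surface $F$ in a $3$-manifold is not $\pi_1$-injective, there is an embedded PL disc $D$ such that $D\cap F=\partial D$ is essential in $F$.
\item[(T2)] \emph{Poincar\'e conjecture} \cite{MT}. A closed simply connected $3$-manifold is $S^3$. Hence a compact simply connected $3$-manifold bounded by spheres is $S^3$ minus finitely many round open balls with disjoint closures.
\item[(T3)] A periodic homeomorphism of $S^2$ is conjugate to an orthogonal map \cite{CK}.
\item[(T4)] A proper map of manifolds which is a coordinate projection in suitable local charts is a locally trivial bundle \cite[Section 6]{Sie}.
\item[(T5)] Let $X_i\to X$, where all spaces are closed $3$-manifolds with compatible metrics. Suppose there is $L$ such that, in all of them, $B_r(x)$ contracts in $B_{Lr}(x)$ whenever $r<1/L$. Then $X_i\cong X$ for large $i$. Indeed, \cite{Pet} gives homotopy equivalences $X_i\to X$ whose tracks in $X$ have diameter tending to zero, and by \cite{Jak} and (T2) these are close to homeomorphisms.
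\end{itemize}

\section{The degree argument and the proof of Theorem \ref{thm:rp2}}

In this section we prove one topological lemma and apply it to two kinds of covers.

\subsection{Degree of an approximation}

\begin{lemma}\label{lem:degree}
Let $C=\R^{n-3}\times C(Z)$, where $Z$ is $\RCD(1,2)$. Let $o=(0,\mathrm{tip})$, and call $\R^{n-3}\times\{\mathrm{tip}\}$ the axis. Let $(N_i,p_i)\to(C,o)$ be length spaces which are orientable $n$-manifolds and have a limit chart. Assume that, for each $R$, the ball $\overline B_R(p_i)$ is compact for large $i$. Then:
\begin{itemize}
\item[(i)] $Z\cong S^2$.
\item[(ii)] Suppose the $N_i$ have smooth structures, and let $q$ be a prime. There are no smooth isometries $g_i$ of $N_i$, of order $q$ and without fixed points, which converge to an isometry fixing the axis pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
The space $C$ is homeomorphic to a locally finite polyhedron. Hence there is a retraction $f$ onto $C$ from a neighbourhood in the ambient metric space. For fixed $R$ and large $i$, it restricts to continuous maps
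\begin{equation}\label{eq:approx}
f_i:\overline B_R(p_i)\to C,\qquad \sup_y\dist(y,f_i(y))\to0.
\end{equation}
The non-manifold points of $C$ have dimension less than $n$. So, after restricting the limit chart $\psi_i\to\psi$ to a smaller disc, we may assume that $\psi(\overline D^n)$ lies in an open subset of $C$ homeomorphic to $\R^n$. Fix $R$ so that $\psi(\overline D^n)\subset B_{R-2}(o)$, and let $z=\psi(0)$.

\emph{Any maps satisfying \eqref{eq:approx} have degree $\pm1$ over $z$ for large $i$.} Indeed, $\psi_i(D^n)$ is open, and its frontier stays at a definite distance from $\psi_i(0)$. Since $N_i$ is a length space, $\psi_i(D^n)$ contains a ball of definite radius about $\psi_i(0)$, and hence contains $f_i^{-1}(z)$. Moreover $f_i\circ\psi_i\to\psi$ uniformly, and the embedding $\psi$ has degree $\pm1$ over $z$.

(i) The map $f_i$ is proper over $B_{R-1}(o)$. If $Z\cong\RP^2$, then $B_{R-1}(o)$ minus the axis is a connected nonorientable manifold containing $z$. A proper map from an orientable manifold to such a manifold has even degree, a contradiction.

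If $Z$ is a disc, regard $C$ as a closed half-space in $\R^n$. Then $f_i$ is proper over the connected open set $B_{R-1}(o)\cup(\R^n\setminus C)$ and is not onto it. So its degree is zero, again a contradiction.

(ii) The limit $g$ of the $g_i$ is induced by an isometry of $Z$, and $g^q=\mathrm{id}$. By (i) and (T3), there are a homeomorphism $\Phi:C\to\R^n$ with $\Phi(o)=0$ and an orthogonal map $O$ with $\Phi\circ g=O\circ\Phi$. Set
\[
F_i=\frac1q\sum_{j=0}^{q-1}O^{-j}\circ\Phi\circ f\circ g_i^j .
\]
Then $F_i\circ g_i=O\circ F_i$, and the maps $\Phi^{-1}\circ F_i$ satisfy \eqref{eq:approx}. So $F_i$ has degree $\pm1$ over $\Phi(z)$, and hence over $0$.

On the other hand, $g_i$ generates a free action. On an invariant neighbourhood of its zeros, $F_i$ is therefore the lift of a section of a vector bundle over the quotient manifold. Perturb this section to be smooth and transverse to zero. The zeros of its lift come in orbits of $q$ points. If $q$ is odd, both $g_i$ and $O$ preserve orientation, so the points of an orbit have equal signs. For every prime $q$ we conclude that $q$ divides the degree, a contradiction.
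\end{proof}

When we apply the lemma to large balls, we give them their intrinsic metrics. This does not affect the limit.

\subsection{Proof of Theorem \ref{thm:rp2}}

Let $(M_i,p_i)\to(X,o)$, where $X=\R^{n-3}\times C(Z)$ and $o$ is the vertex. Blowing up slowly, we may assume $\Ric\ge-\eps_i$ with $\eps_i\to0$. If infinitely many $M_i$ are orientable, Lemma \ref{lem:degree}(i) applies.

Otherwise, let $\widehat M_i$ be the orientation double cover, $g_i$ its deck involution, and $\hat p_i$ a lift of $p_i$. If $\dist(\hat p_i,g_i\hat p_i)\to\infty$ along a subsequence, then $\widehat M_i\to X$ and Lemma \ref{lem:degree}(i) applies again.

We show that the remaining case is impossible. Blowing down slowly, we may assume $\dist(\hat p_i,g_i\hat p_i)\to0$. In the limit we obtain an $\RCD(0,n)$ space $(\widehat X,\hat o)$, an isometry $g$ fixing $\hat o$, and a $g$-invariant $1$-Lipschitz map $\pi:\widehat X\to X$. Volume convergence gives $\haus^n(B_r(\hat o))=2\haus^n(B_r(o))$ for all $r$, so $\widehat X$ is a cone.

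Rays from $o$ lift to rays from $\hat o$. Since $\pi$ is $1$-Lipschitz, the coordinate lines of $\R^{n-3}$ lift to lines through $\hat o$. Let $t_j$ be the $j$-th coordinate on $X$. The function $t_j\circ\pi$ is $1$-Lipschitz and has slope one along the $j$-th lifted line, so it is the splitting function of that line. It vanishes on the other lifted lines.

Thus $\widehat X=\R^{n-3}\times C(\widehat Z)$, with Euclidean coordinates $t_j\circ\pi$. As $g$ preserves these coordinates and fixes $\hat o$, it fixes the axis pointwise. This contradicts Lemma \ref{lem:degree}(ii) with $q=2$. \qed

\subsection{Local simple connectedness}

\begin{proposition}\label{prop:pi1}
For each $v>0$ there is $c\in(0,1)$ with the following property. Let $X$ be $\RCD(-2,3)$, with $\haus^3(B_1(x))\ge v$. If $r\le1$ and $B_r(x)$ is a $3$-manifold, then every loop in $B_{cr}(x)$ contracts in $B_r(x)$.
\end{proposition}

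\begin{proof}
By scaling we may take $r=1$. Suppose that the statement fails with $c=1/i$ for manifold balls $B_i=B_1(x_i)\subset X_i$. Let $N_i$ be the universal cover of $B_i$, with the lifted length metric and a lifted smooth structure.

\emph{Step 1: a limit cover.} For $y\in B_i$, let $\ell_i(y)$ be the infimum of the displacements of a lift of $y$ under nontrivial deck transformations. This function is positive and continuous. Also $\ell_i(x_i)\le2/i$, since otherwise $B_{1/i}(x_i)$ would be evenly covered. Let $y_i$ minimize
\[
\frac{\ell_i(y)}{1/2-\dist(x_i,y)}\qquad\text{over }y\in B_{1/2}(x_i).
\]
The minimum is at most $4/i$. Rescale so that $\ell_i(y_i)=1$. Then $\ell_i\ge1/2$ on $B_{R_i}(y_i)\subset B_i$ for some $R_i\to\infty$. Over this region, the covering map is an isometry on balls of radius $1/10$.

It follows that $(X_i,y_i)$ and $(N_i,\tilde y_i)$ subconverge to spaces $(Y,y)$ and $(\widetilde Y,\tilde y)$, where $\tilde y_i$ is a lift of $y_i$. The covering maps converge to a covering map $\widetilde Y\to Y$. The space $Y$ is $\RCD(0,3)$, and $\haus^3(B_R(y))\ge v'R^3$ for all $R$ and some $v'>0$. Hence $\widetilde Y$ is also $\RCD(0,3)$ with Euclidean volume growth.

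\emph{Step 2: an element of prime order.} Choose nontrivial deck transformations $g_i$ that move $\tilde y_i$ by at most $2$. They subconverge to a nontrivial deck transformation $g$ of $\widetilde Y$. If $g$ has order at least $k$, every point of $B_R(y)$ has at least $k$ lifts in $B_{R+2k}(\tilde y)$. Therefore
\[
kv'R^3\le\haus^3(B_{R+2k}(\tilde y))\le\tfrac{4\pi}3(R+2k)^3\qquad\text{for all }R.
\]
So $g$ has finite order. Passing to a power, we may assume that this order is a prime $q$. Since $g_i^q\to\mathrm{id}$ and $\ell_i(y_i)=1$, we have $g_i^q=\mathrm{id}$ for large $i$.

\emph{Step 3: blow-down.} Blow down slowly. The spaces $N_i$ now converge to a cone $C(Z)$, and the $g_i$ converge to an isometry fixing its vertex. The spaces $X_i$ still form a noncollapsed convergent sequence, so they have a limit chart.

These charts lie in $B_i$. Lift them to $N_i$, at bounded distance from $\tilde y_i$. Short geodesics between points of the half-size disc stay inside the chart, so the lifts are equicontinuous on that disc. Their limit is injective because the covering maps are $1$-Lipschitz. Thus the $N_i$ have a limit chart. They are simply connected, hence orientable, and this contradicts Lemma \ref{lem:degree}(ii).
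\end{proof}

\section{Spheres in the manifold part and the proof of Theorem \ref{thm:stab}}

We now use Proposition \ref{prop:pi1} to carry homotopies from a limit space back to the sequence, and then to find embedded spheres.

\subsection{Transfer of homotopies}

If $X_i\to C$ are geodesic spaces, every loop in a bounded part of $X_i$ is uniformly close to a broken geodesic loop in $C$, which we call its \emph{shadow}. The error tends to zero independently of the loop. In the same way, paths in $C$ are approximated by paths in $X_i$.

\begin{lemma}\label{lem:transfer}
Let $X_i\to C$ be a noncollapsed sequence of $\RCD(-2,3)$ spaces, $K\subset C$ a compact set, and $\eps>0$. Let $W_i\subset X_i$ be open sets which are $3$-manifolds and contain all points of $X_i$ within $\eps$ of $K$. Then there is $\eta>0$ such that the following holds for all large $i$.

If $F$ is a compact surface, $H:F\to K$ is continuous, and $\gamma:\partial F\to X_i$ is continuous and $\eta$-close to $H|_{\partial F}$, then $\gamma$ extends to a continuous map $F\to W_i$.
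\end{lemma}

\begin{proof}
By Proposition \ref{prop:pi1}, we can choose $\eta$ so that all loops in a ball of radius $10\eta$, centred within $\eta$ of $K$, contract in $W_i$. Triangulate $F$ so that $H$ and $\gamma$ oscillate by less than $\eta$ on each simplex. Send each interior vertex to a point of $X_i$ within $\eta$ of its image under $H$, and each interior edge to a geodesic. The boundary of each triangle is then sent into one of the balls above, and can be filled in $W_i$.
\end{proof}

\subsection{Compression}

Let $X$ be an $\RCD(-2,3)$ space. Let $M\subset X$ be the open set of points having a neighbourhood homeomorphic to $\R^3$, with a fixed PL structure. A \emph{domain} is a compact set $Q\subset X$ whose frontier $\partial Q$ is nonempty and lies in $M$, and such that $Q\cap M$ is a PL $3$-submanifold with boundary $\partial Q$.

\begin{lemma}\label{lem:sphere}\leavevmode
\begin{itemize}
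\item[(i)] Let $A\subset M$ be open and connected. Let $Q_0$ be a domain such that $\partial Q_0\subset A$ and all loops in $\partial Q_0$ contract in $A$. Then there is a connected domain $Q$ with $Q\setminus A=Q_0\setminus A$, bounded by a single sphere in $A$.
\item[(ii)] Let $Q\subset M$ be a connected domain bounded by spheres, all of whose loops contract in $M$. Then $Q$ is homeomorphic to $S^3$ minus round open balls with disjoint closures.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If some boundary component is not a sphere, (T1) gives a compressing disc in $A$. Add a regular neighbourhood of the disc to the domain, or remove one, according to the side on which the disc lies. Loops in the new boundary can be pushed off the two new discs into the old boundary, so they still contract in $A$. The sum of $(2-\chi)^2$ over the boundary components decreases. After finitely many steps, all components are spheres.

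If there are several, connectedness of $A$ gives a PL arc in $A$ which joins two of them and otherwise misses the boundary. Adding or removing a regular neighbourhood of this arc merges the two spheres. We end with a single sphere. A domain with connected frontier is connected, because $X$ is.

(ii) Since $Q$ is bounded by spheres, $\pi_1(Q)\to\pi_1(M)$ is injective by van Kampen's theorem. So $Q$ is simply connected, and (T2) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

Suppose that (i) fails with $L=i$ for $(X_i,x_i,r_i)$. The spaces $(r_i^{-1}X_i,x_i)$ subconverge to an $\RCD(0,3)$ space with Euclidean volume growth. Blowing down slowly, we find $\lambda_i\to\infty$, with $\lambda_i/i\to0$, such that $((\lambda_ir_i)^{-1}X_i,x_i)$ converges to a cone $(C(Z),o)$. We work in the rescaled metrics.

By Proposition \ref{prop:pi1}, there are $R_i\to\infty$ such that loops in $B_{R_i}(x_i)$ contract in $X_i$. These balls are therefore orientable, and $Z\cong S^2$ by Lemma \ref{lem:degree}(i).

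The shell $\{1\le\dist(o,\cdot)\le4\}$ is thus connected and simply connected. For large $i$, the set $\{2\le\dist(x_i,\cdot)\le3\}$ then lies in a single component $A$ of $\{1/2<\dist(x_i,\cdot)<5\}$. By Lemma \ref{lem:transfer}, its loops contract in $A$.

Apply Lemma \ref{lem:sphere}(i) to a domain between $\overline B_2(x_i)$ and $B_3(x_i)$. We obtain a domain $Q$, bounded by one sphere, with $B_{1/2}(x_i)\subset Q\subset B_5(x_i)$. By Lemma \ref{lem:sphere}(ii) it is a closed ball. This contradicts the choice of $r_i$ and proves (i).

Part (ii) follows from (i), volume convergence and (T5). \qed

\section{Manifold recognition: setup}\label{sec:setup}

One implication in Theorem \ref{thm:rec} is now immediate. If $X$ is a manifold, small balls are orientable, so Lemma \ref{lem:degree}(i) applies to every tangent cone.

The converse occupies this section and the next two. Assume that every point of $X$ has a tangent cone with spherical cross-section. Suppose, for a contradiction, that the closed set $S=X\setminus M$ is nonempty.

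The function $\theta|_S$ is lower semicontinuous on a complete metric space, so by Baire's theorem it has a point of continuity $p$. Set
\[
\beta=\theta(p),\qquad\rho=\dist(\cdot,S).
\]
We have $\beta<1$, since regular points are manifold points. A statement holds \emph{near $p$ at small scales} if it holds for points in $B_{r_0}(p)$ and radii less than $r_0$, for some $r_0>0$.

\subsection{The two models}

Let $E$ be the product of $\R$ with the flat two-dimensional cone of angle $2\pi\beta$. We use cylindrical coordinates $(t,s,\varphi)$ on $E$, so that its axis is $\{s=0\}$.

\begin{lemma}\label{lem:models}
Let $x_i\in S$ with $x_i\to p$, and let $r_i\to0$. Along a subsequence, $(r_i^{-1}X,x_i)$ converges to a space $(C,o)$ and $S$ converges to a closed set $T\ni o$. One of the following holds:
\begin{itemize}
\item[(a)] $C=C(Z)$ with vertex $o$, where $Z\cong S^2$, and $T=\{o\}$;
\item[(b)] $C=E$, and $T$ is contained in the axis.
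\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta(x,r)$ be the Bishop--Gromov ratio. For fixed $R,\delta>0$ and large $i$,
\[
\Theta(x_i,\delta)\le\Theta(x_i,Rr_i)\le\theta(x_i).
\]
Letting $i\to\infty$ and then $\delta\to0$ gives $\Theta(x_i,Rr_i)\to\beta$. So $C$ is a cone of density $\beta$ with vertex $o$. The same argument shows that each point of $T$ is a vertex of density $\beta$.

Next we identify the cross-section. The pointed $\RCD(0,3)$ cones of density at least $\beta/2$ form a compact set $\mathcal C$. By Section \ref{ss:cones}, it is the disjoint union of two compact sets: $\mathcal C_+$, where the cross-section is a sphere, and $\mathcal C_-$, where it is not.

By the first paragraph, if $r_0$ is small and $x\in S\cap B_{r_0}(p)$, the continuous curve $r\mapsto(r^{-1}X,x)$, $0<r<r_0$, stays as close to $\mathcal C$ as we wish. By hypothesis it accumulates at a point of $\mathcal C_+$. Being connected, it stays close to $\mathcal C_+$. Hence $C\in\mathcal C_+$.

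If $T\ne\{o\}$, then $C$ splits as the product of $\R$ and a cone over a circle or an interval. An interval is excluded because $C\in\mathcal C_+$. So $C=E$. Points off the axis have density $1$, so they do not belong to $T$.
\end{proof}

\subsection{Paths that avoid $S$}

\begin{lemma}\label{lem:paths}
The following hold near $p$ at small scales.
\begin{itemize}
\item[(i)] Every ball $\overline B_{3r}(y)$ contains a point where $\rho\ge r$.
\item[(ii)] If $\rho(y),\rho(y')\ge r$ and $\dist(y,y')\le20r$, then $y$ and $y'$ are joined by a path in $B_{100r}(y)\cap\{\rho\ge r/2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\rho(y)\ge21r$, take $y$ itself in (i) and a geodesic in (ii). Otherwise let $x\in S$ be a point nearest to $y$. In (i) we may even assume $\dist(x,y)<r$. Arguing by contradiction and rescaling by $r$ about $x$, it suffices to check two properties of the models in Lemma \ref{lem:models}.

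First, there is a point at distance $3/2$ from both $o$ and $T$. This is clear.

Second, any two points of $\overline B_{41}(o)\cap\{\dist(\cdot,T)\ge1\}$ are joined in $\overline B_{60}(o)\cap\{\dist(\cdot,T)\ge1\}$. In case (a), the first set is a connected shell. In case (b), increase $s$ to $41$, which does not decrease the distance from $T$, and then move within the cylinder $\{s=41\}$.
\end{proof}

\begin{corollary}\label{cor:nonsep}
If $U$ is a connected open set close enough to $p$, then $U\setminus S$ is connected and dense in $U$.
\end{corollary}

\begin{proof}
Density follows from (i). By (i) and (ii), a point with $\rho\ge r$ is joined in $M$, within distance $100r$, to a point with $\rho\ge2r$ at distance at most $6r$.

Let $x\in S$. Iterating over dyadic scales, we join any point of $B_R(x)\setminus S$ to a point of $B_{7R}(x)\cap\{\rho\ge R\}$. Any two such points are joined by (ii). Thus, for small $R$, the set $B_R(x)\setminus S$ lies in one component of $B_{200R}(x)\setminus S$. It follows that the closures in $U$ of the components of $U\setminus S$ are open, are disjoint, and cover $U$. So there is only one component.
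\end{proof}

\section{Manifold recognition: excluding continua}\label{sec:arc}

The aim of this section is the following statement.

\begin{proposition}\label{prop:arc}
The set $S$ is totally disconnected in a neighbourhood of $p$.
\end{proposition}

\subsection{Almost affine maps}

Let $(C,k)$ be either $(E,1)$ or $(\R^3,3)$. Let $t:C\to\R^k$ be the axial coordinate in the first case and the identity in the second. Fix $\alpha\in(0,1)$ with $1+\alpha<1/\beta$.

Every harmonic function $f$ on $C$ of growth $O(R^{1+\alpha})$ is an affine function of $t$. This is classical on $\R^3$. On $E$, the gradient estimate shows that $f(t+a,\cdot)-f(t,\cdot)$ has growth $O(R^\alpha)$, and then that it is constant. So, up to a multiple of $t$, the function $f$ is harmonic on the two-dimensional cone. Its nonconstant Fourier modes would grow at least like $s^{1/\beta}$, so they vanish.

\begin{lemma}\label{lem:affine}
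Let $X_i$ be $\RCD(-2,3)$ spaces such that $(r_i^{-1}X_i,x_i)\to(C,o)$, with $o$ the origin, for every sequence $r_i\in(0,1]$. Let $F_i:B_{R_i}(x_i)\to\R^k$, where $R_i\to\infty$, satisfy
\[
F_i(x_i)=0,\qquad\|\Delta F_i\|_\infty\to0,\qquad F_i\to t.
\]
Then, for every sequence $r_i\in(0,1]$, there are invertible matrices $G_i$ such that $G_iF_i\to t$ along a subsequence of $(r_i^{-1}X_i,x_i)$.
\end{lemma}

\begin{proof}
Let $\omega_i(a,r)=\sup_{B_r(x_i)}|a\cdot F_i|$ for $a\in\R^k$. For fixed $r$, this tends to $r$ uniformly in unit vectors $a$. So there are $L_i\to\infty$ such that
\begin{equation}\label{eq:doubling}
\omega_i(a,2r)\le2^{1+\alpha}\omega_i(a,r)
\end{equation}
for all $a$ and all $r\in[1/L_i,L_i]$.

Suppose that \eqref{eq:doubling} holds for unit vectors $a_i$ and all $r\in[\sigma_i,L_i]$, where $0<\sigma_i\le1$. Consider $f_i=a_i\cdot F_i/\omega_i(a_i,\sigma_i)$ on $\sigma_i^{-1}X_i$. Iterating \eqref{eq:doubling} gives $|f_i|\le(2R)^{1+\alpha}$ on $B_R(x_i)$ for $1\le R\le L_i/2$. It also gives $\omega_i(a_i,\sigma_i)\ge\sigma_i^{1+\alpha}/8$, so that
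\[
\|\Delta f_i\|_\infty\le8\sigma_i^{1-\alpha}\|\Delta F_i\|_\infty\to0.
\]
By Section \ref{ss:harm} and the Liouville property above, $f_i$ subconverges to a linear function of $t$. Its absolute value has supremum $1$ on $B_1(o)$, and hence supremum $1/2$ on $B_{1/2}(o)$.

Now suppose that \eqref{eq:doubling} fails at some radius below $1/L_i$, for infinitely many $i$. Then we can choose $a_i$ and $\sigma_i$ as above so that it fails at $r=\sigma_i/2$. The limit is then bounded by $2^{-1-\alpha}<1/2$ on $B_{1/2}(o)$, a contradiction. So \eqref{eq:doubling} holds for all $r\le L_i$, and the previous paragraph applies with $\sigma_i=r_i$ and any $a_i$.

In particular, $\omega_i(\cdot,r_i)$ is a norm on $\R^k$. By John's theorem we can choose $G_i$ with
\[
|a|\le\sup_{B_{r_i}(x_i)}|a\cdot G_iF_i|\le k|a|\qquad\text{for all }a.
\]
Then $G_iF_i$ subconverges to $Gt$ for some matrix $G$, which is invertible by the lower bound. Replace $G_i$ by $G^{-1}G_i$.
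\end{proof}

\subsection{Proof of Proposition \ref{prop:arc}}

Otherwise there are compact connected sets $K_i\subset S\cap B_{1/i}(p)$, each with more than one point. Let $X_i$ be $X$ rescaled so that $K_i$ has diameter $i$, and pick $x_i\in K_i$.

For $i>2$, each point of $K_i$ has other points of $K_i$ at every distance up to $1$. By Lemma \ref{lem:models}, every sequence of rescalings of $X_i$, centred on $K_i$ and at scales $r_i\le1$, therefore converges to $E$, with $S$ converging into the axis.

Choose harmonic functions $u_i$ on balls $B_{R_i}(x_i)$, $R_i\to\infty$, converging to $t$. Lemma \ref{lem:affine} applies to $u_i-u_i(a_i)$ for any base points $a_i\in K_i\cap\overline B_{1/2}(x_i)$.

\emph{Step 1: an arc.} For large $i$, the function $u_i$ is injective on $K_i\cap\overline B_{1/2}(x_i)$. Indeed, suppose that $u_i(a_i)=u_i(b_i)$ for distinct points of this set. Apply Lemma \ref{lem:affine} at $a_i$ with $r_i=\dist(a_i,b_i)$. The $b_i$ converge to a point of the axis at distance $1$ from $o$ where $t=0$, which is absurd.

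The component $A_i$ of $x_i$ in $K_i\cap\overline B_{1/2}(x_i)$ reaches the boundary of this ball. So $u_i$ maps it homeomorphically onto a nondegenerate interval. Choose an interior point $q_i$ of the arc $A_i$, and $\tau_i\le1/i$ so small that its endpoints lie outside $B_{i\tau_i}(q_i)$. Let $s_i=\dist(\cdot,A_i)$.

Take any $y_i\in B_{\tau_i}(q_i)\setminus A_i$. Rescale by $r_i=s_i(y_i)$ about a point $a_i\in A_i$ nearest to $y_i$. The two subarcs issuing from $a_i$ leave every bounded set, and $u_i-u_i(a_i)$ has opposite signs on them. By Lemma \ref{lem:affine}, they converge to the two halves of the axis. Thus, in this rescaling and along a subsequence,
\begin{equation}\label{eq:edge}
s_i/r_i\to s,\qquad G_i(u_i-u_i(a_i))\to t,\qquad y_i\to y_\infty\text{ with }s(y_\infty)=1,
\end{equation}
for suitable real numbers $G_i\ne0$.

\emph{Step 2: a regularized distance.} The function $\log s$ is harmonic off the axis of $E$. By \eqref{eq:edge} and harmonic approximation, there are $\eps_i\to0$ with the following property. For every $y\in B_{\tau_i}(q_i)\setminus A_i$ there is a harmonic function $h_y$ on $B_{s_i(y)/2}(y)$ with $|h_y-\log s_i|\le\eps_i$.

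Cover $B_{\tau_i}(q_i)\setminus A_i$ by Whitney balls $B_{s_i(z_j)/20}(z_j)$, centred in this set, whose doubles have bounded overlap. Normalizing the cut-off functions of Section \ref{ss:harm}, we get a partition of unity $\chi_j$ on this set, supported in the doubles, with $s_i|\nabla\chi_j|+s_i^2|\Delta\chi_j|\le C$. Let $h_i=\sum_j\chi_jh_{z_j}$. On the $l$-th Whitney ball,
\[
\Delta h_i=\sum_j\Big[(h_{z_j}-h_{z_l})\Delta\chi_j+2\nabla\chi_j\cdot\nabla(h_{z_j}-h_{z_l})\Big].
\]
The differences are harmonic and bounded by $2\eps_i$. So \eqref{eq:grad} gives
\begin{equation}\label{eq:h}
|h_i-\log s_i|\le\eps_i,\qquad s_i^2|\Delta h_i|\le C\eps_i.
\end{equation}

\emph{Step 3: a submersion.} We claim that, for large $i$, every point of $B_{\tau_i/2}(q_i)\setminus A_i$ has a chart whose first two coordinates are $u_i$ and $h_i$. Suppose this fails at $y_i$, and rescale as in \eqref{eq:edge}.

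On a small flat ball about $y_\infty$, a branch of $\varphi$ is harmonic, and so is a limit of harmonic functions $\varphi_i$. By \eqref{eq:edge} and \eqref{eq:h}, after affine changes of the first two components, the maps $(u_i,h_i,\varphi_i)$ converge there to the smooth chart $(t,\log s,\varphi)$. Their Laplacians tend to zero uniformly.

Blow up slowly at $y_i$ and compose with invertible affine maps. We obtain maps $F_i$ converging to the identity of $\R^3$, with $\|\Delta F_i\|_\infty\to0$. By Bishop--Gromov, all further rescalings centred in $B_{1/2}(y_i)$ also converge to $\R^3$. So Lemma \ref{lem:affine} applies at any base points in these balls. Exactly as in Step 1, it shows that $F_i$ is injective on $B_{1/2}(y_i)$ for large $i$.

This ball is a $3$-manifold by Section \ref{ss:reif}. By invariance of domain, $(u_i,h_i,\varphi_i)$ is a chart on it. This proves the claim.

\emph{Step 4: a chart at $q_i$.} Fix a large $i$ and drop it from the notation. Let $B=B_{\tau/4}(q)$, and define $w=(u,e^h)$ on $\overline B$, with $e^h=0$ on $A$. This map is continuous by \eqref{eq:h}. Since $u|_A$ is injective, $w^{-1}(w(q))=\{q\}$.

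We can therefore choose an open interval $I\subset u(A)$ containing $u(q)$, and $\delta>0$, such that $A\cap u^{-1}(I)\subset B$ and $I\times[0,\delta)$ misses $w(\partial B)$. Then $U=w^{-1}(I\times[0,\delta))$ is an open neighbourhood of $q$, the map $w:U\to I\times[0,\delta)$ is proper, and $w$ maps $U\cap A$ bijectively onto $I\times\{0\}$.

By Step 3 and (T4), $w:U\setminus A\to I\times(0,\delta)$ is a bundle. It is trivial because the base is contractible, and its fibre is a finite union of circles. By properness, each component of $U\setminus A$ accumulates on the connected set $U\cap A$. So $U$ is connected. By Corollary \ref{cor:nonsep}, $U\setminus S$ is connected and dense in $U\setminus A$. The fibre is therefore a single circle.

Let $\zeta:U\setminus A\to S^1\subset\mathbb C$ be the fibre coordinate of a trivialization. Then
\[
(u,e^h\zeta):U\to I\times\{z\in\mathbb C:|z|<\delta\},
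\]
with second component zero on $A$, is a proper continuous bijection, and hence a homeomorphism. So $q$ is a manifold point, although $q\in A\subset S$. \qed

\section{Manifold recognition: completion of the proof}\label{sec:disc}

We now know that $S$ is totally disconnected near $p$. We will show that small loops in $M$ contract in small subsets of $M$, and then build a ball around $p$.

\subsection{Loops at a definite distance from $S$}

\begin{lemma}\label{lem:thick}
There is $L$ such that, near $p$ at small scales, every loop in $B_{1000r}(y)\cap\{\rho\ge r\}$ contracts in $B_{Lr}(y)\setminus S$.
\end{lemma}

\begin{proof}
Let $c$ be a constant for which Proposition \ref{prop:pi1} holds near $p$, and let $\Lambda=2000/c$. If $\rho(y)\ge1000r/c$, that proposition applies directly. Otherwise the loop lies in $B_{\Lambda r}(x)$ for some $x\in S$. So it suffices to show, for $x\in S$ near $p$ and small $R$, that every loop in $B_R(x)\cap\{\rho\ge R/\Lambda\}$ contracts in
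\[
W=B_{10R}(x)\setminus S.
\]
For $z\in S\cap\overline B_{3R}(x)$ and $r\le R$, call $(z,r)$ \emph{essential} if $B_r(z)\cap\{\rho\ge r/\Lambda\}$ contains a loop that does not contract in $W$.

\emph{Claim.} If $x$ is close enough to $p$ and $R$ is small enough, the following hold for every essential pair $(z,r)$ and every $z'\in S\cap\overline B_r(z)$:
\begin{itemize}
\item[(1)] $S\cap\overline B_r(z)\ne\{z\}$;
\item[(2)] some $m\in S$ is within $2r/3$ of both $z$ and $z'$;
\item[(3)] $B_{2r/3}(z')\cap\{\rho\ge2r/(3\Lambda)\}$ contains a loop that does not contract in $W$.
\end{itemize}

Take a sequence of counterexamples, with noncontractible loops $\gamma_i$, and rescale by $r_i$ about $z_i$. Let $(C,T)$ be the limit given by Lemma \ref{lem:models}. Lemma \ref{lem:transfer} applies to the sets $W_i$ and to any compact subset of $\overline B_3(o)\setminus T$.

In case (a), the shadows of the $\gamma_i$ lie in a fixed simply connected shell. So the $\gamma_i$ contract in $W_i$, which is false. Hence we are in case (b), and the shadows lie in
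\[
K=\{|t|\le2,\ s\le2,\ \dist(\cdot,T)\ge1/(2\Lambda)\}.
\]
We may choose them to miss the axis. Increase $s$ to $2$, slide along the cylinder $\{s=2\}$, and then decrease $s$ to $1/2$. For any $|t_0|\le1$, this deforms each shadow within $K$ to a multiple of the circle $\{t=t_0,\ s=1/2\}$.

If the point of the axis at height $t_0$ were not in $T$, this circle would bound a disc missing $T$, and the $\gamma_i$ would contract in $W_i$. So $T$ contains the whole segment $|t|\le1$ of the axis. This gives (1) and (2) for large $i$.

Finally, let $t_0$ be the height of $\lim z_i'$. By Lemma \ref{lem:transfer}, $\gamma_i$ is freely homotopic in $W_i$ to a loop close to a multiple of the corresponding circle. This gives (3) for large $i$ and proves the claim.

Suppose now that $(x,R)$ is essential, and let $R_k=(2/3)^kR$. By (1), there is $x'\in S\cap\overline B_R(x)$ with $x'\ne x$. Whenever $(z,R_k)$ is essential and $z'\in S\cap\overline B_{R_k}(z)$, we use (2) to insert a point $m$ between $z$ and $z'$. By (3), both $(z,R_{k+1})$ and $(m,R_{k+1})$ are essential. So we can repeat the operation on $z,m$ and on $m,z'$.

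Start from $x,x'$. All the points produced stay within $\sum_kR_k=3R$ of $x$. They define a map from the dyadic rationals of $[0,1]$ to $S$, in which consecutive points of level $k$ are at distance at most $R_k$. This map extends to a path in $S$ from $x$ to $x'$, contrary to Proposition \ref{prop:arc}.
\end{proof}

\subsection{Arbitrary loops}

\begin{lemma}\label{lem:lcc}
There is $L'$ such that, near $p$ at small scales, every loop in $B_R(x)\setminus S$ contracts in $B_{L'R}(x)\setminus S$.
\end{lemma}

\begin{proof}
We first push a loop $\gamma\subset\{\rho\ge r\}$ into $\{\rho\ge2r\}$. Divide $\gamma$ into arcs of diameter at most $r$, with endpoints $y_j$. By Lemma \ref{lem:paths}(i), there are points $y_j'\in\overline B_{12r}(y_j)$ with $\rho(y_j')\ge4r$. Use Lemma \ref{lem:paths}(ii) at scale $r$ to join $y_j$ to $y_j'$, and at scale $4r$ to join $y_j'$ to $y_{j+1}'$.

The paths of the second kind form a loop $\gamma'\subset\{\rho\ge2r\}$, within $500r$ of $\gamma$. Each quadrilateral $y_j\,y_{j+1}\,y_{j+1}'\,y_j'$ lies in $B_{500r}(y_j)\cap\{\rho\ge r/2\}$, and so contracts by Lemma \ref{lem:thick}. Thus $\gamma$ and $\gamma'$ are freely homotopic in $M$, within distance $Lr$ of $\gamma$.

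A loop in $B_R(x)\setminus S$ lies in $\{\rho\ge2^{-k}R\}$ for some $k$. After $k$ pushes it lies in $B_{501R}(x)\cap\{\rho\ge R\}$, and Lemma \ref{lem:thick} contracts it. We can take $L'=L+501$.
\end{proof}

\subsection{A ball around $p$}

Near $p$, the set $S$ is locally compact and totally disconnected. So its compact relatively open subsets form a basis, and each can be partitioned into finitely many arbitrarily small ones.

Let $V$ be a small connected open set near $p$ such that $V\cap S$ is compact and nonempty. We claim that \emph{$V\cap S$ lies in the interior of a connected domain $Q\subset V$ bounded by one sphere}.

Cover $V\cap S$ by finitely many disjoint open subsets of $V$. By Lemma \ref{lem:lcc}, we can take them so small that their loops avoiding $S$ contract in $V\setminus S$. Inside their union, choose a domain $Q_0$ which is a neighbourhood of $V\cap S$. The set $V\setminus S$ is connected by Corollary \ref{cor:nonsep}. Lemma \ref{lem:sphere}(i), with $A=V\setminus S$, proves the claim.

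Let $P_0$ be a small domain of this kind containing $p$. Given $P_k$, cover $S\cap P_0$ by finitely many disjoint sets $V\subset\intr P_k$ as above, of diameter less than $1/(k+1)$. Let $P_{k+1}$ be the union of the resulting domains, which we call its \emph{pieces}. Then $\bigcap_kP_k=S\cap P_0$.

For a piece $Q$ of $P_k$, the set $Q^*=Q\setminus\intr P_{k+1}$ is a domain in $M$ bounded by spheres. It is connected, because $Q$ and the frontiers of the removed pieces are connected. Its loops contract in $M$ by Lemma \ref{lem:lcc}. By Lemma \ref{lem:sphere}(ii), $Q^*$ is homeomorphic to $\overline D^3$ with round holes, with $\partial Q$ as the outer sphere. We may place the holes as near to the centre as we like.

Choose a homeomorphism $\partial P_0\to\partial D^3$, and assign the ball $\overline D^3$ to $P_0$. Inductively, suppose that a piece $Q$ of $P_k$ has been assigned a topological closed ball $Q'\subset\overline D^3$ and a homeomorphism $\partial Q\to\partial Q'$. Extend this homeomorphism radially, using the model of $Q^*$ above and a parametrization of $Q'$. This embeds $Q^*$ in $Q'$, and assigns disjoint closed balls in the interior of $Q'$ to the pieces of $P_{k+1}$ inside $Q$. By placing the holes near the centre, we make their diameters less than $1/(k+1)$.

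Together these embeddings define a map on $P_0\setminus S$. A point of $S\cap P_0$ is the intersection of a unique nested sequence of pieces, and we send it to the intersection of the corresponding balls. Diameters tend to zero on both sides, so we get a continuous bijection $P_0\to\overline D^3$. It is a homeomorphism by compactness, and it sends $p$ to an interior point.

Hence $p\notin S$. This contradiction completes the proof of Theorem \ref{thm:rec}. \qed

\section{Proof of Theorem \ref{thm:main}}

The remaining deduction is the one in \cite{BPS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C(Z)$ be a tangent cone at $x$. It is a noncollapsed Ricci limit space, and $Z$ is $\RCD(2,3)$. If $C(Y)$ is a tangent cone of $Z$ at a point $z$, then $\R\times C(Y)$ is a tangent cone of $C(Z)$ at $(1,z)$. So it too is a noncollapsed Ricci limit space, and $Y\cong S^2$ by Theorem \ref{thm:rp2}.

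By Theorem \ref{thm:rec}, $Z$ is a $3$-manifold. Both $Z$ and its universal cover are $\RCD(2,3)$, and hence compact by the Bonnet--Myers theorem. By (T2), the universal cover is $S^3$.

The tangent cones at $x$ are the limit points, as $r\to0$, of the precompact continuous curve $r\mapsto(r^{-1}X,x)$. They therefore form a connected set. By Theorem \ref{thm:stab}(ii), the homeomorphism type of the cross-section is locally constant on this set. So it is constant, and this defines $\Sigma_x$.

Finally, outside a set of Hausdorff dimension zero, some tangent cone at $x$ has the form $\R\times C(Y)$ \cite[Theorem 4.7]{CC97}. By Theorem \ref{thm:rp2}, $Y\cong S^2$. The cross-section is the suspension of $Y$, so $\Sigma_x\cong S^3$.
\end{proof}

\begin{remark}
The same deduction gives \cite[Theorems 1.4 and 1.7]{BPS}, since Theorem \ref{thm:rp2} holds in every dimension. If $\R^{n-3}\times Z$ or $\R^{n-4}\times C(Z)$ is a noncollapsed Ricci limit space, its blow-ups include $\R^{n-3}\times C(Y)$ for every tangent cone $C(Y)$ of $Z$. So $Z$ is a $3$-manifold. For the stability statement one adds that $\R^{n-4}\times C(Z)$ determines $Z$ up to isometry, by the uniqueness of the maximal Euclidean factor of a cone.
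\end{remark}

\end{document}
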